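\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sm}{\setminus}

\title{Disjoint Connected Subgraphs with Many Terminals in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-vertex graph and $k$ disjoint sets of terminals, $t$ terminals in all, {\sc Disjoint Connected Subgraphs} asks for $k$ disjoint connected subgraphs, one containing each set. When every set is a pair this is {\sc Disjoint Paths}. We solve the problem deterministically in time $2^{O(\sqrt{tn}\log^2 n)}$, on all graphs and for all $k$. This is $2^{n^{1-\Omega(1)}}$ whenever $t\le n^{1-\Omega(1)}$, and that range cannot be enlarged without a comparable algorithm for 3-SAT. For an unrestricted number of terminals and $k=n^{o(1)}$ we give a randomized algorithm with runtime $2^{o(n)}$. Only the second algorithm relies on the recent refutation of the Exponential Time Hypothesis.
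\end{abstract}

\section{Introduction}

Dynamic programming over small separators is the usual way to solve an NP-hard graph problem in time $2^{n^{1-\delta}}$. It works on planar graphs, and more generally on graphs that exclude a fixed minor \cite{AST,PRS}. A general graph has no small separators. The method can still be used if one can show that any graph without them contains a vertex that does not matter. In this paper we show this for the following problem, even when the number of terminals is almost linear.

\begin{flushleft}
{\sc Disjoint Connected Subgraphs}\\
Input: A graph $G=(V,E)$ and disjoint non-empty sets $Z_1,\dots,Z_k\subseteq V$.\\
Question: Are there disjoint sets $A_1,\dots,A_k\subseteq V$ such that $Z_i\subseteq A_i$ and $G[A_i]$ is connected for every $i$?
\end{flushleft}

We write $n=|V|$, $T=Z_1\cup\dots\cup Z_k$ and $t=|T|$. If $G$ is connected, any solution extends to a partition of $V$. The case where every $Z_i$ is a pair is {\sc Disjoint Paths}, which is NP-complete \cite{Karp}.

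Earlier work follows two lines. The first keeps $t$ small. Robertson and Seymour \cite{RS} gave a polynomial algorithm for every fixed $t$. The dependence on $t$ is very large, and for {\sc Disjoint Paths} it was only recently brought down to doubly exponential \cite{CGKTW}. One step of their algorithm finds an irrelevant vertex in any graph with a large enough clique minor, of order $O(t)$. Together with the separator theorem of Plotkin, Rao and Smith \cite{PRS} this gives runtime $2^{t\sqrt n\log^{O(1)}n}$, which is of no use once $t\ge\sqrt n$.

The second line allows any number of terminals. For $k=2$, Cygan et al.\ \cite{CPPW} obtained runtime $O^*(1.933^n)$. Telle and Villanger \cite{TV} improved this to $O^*(1.7804^n)$, by enumerating the minimal connected supersets of the smaller terminal set when that set is small. Their examples show that such an enumeration can take time about $3^{n/3}$ even for two terminals. Agrawal et al.\ \cite{AFLST} solved the case $k=3$ in time $O^*(1.88^n)$. For arbitrary $k$, Kern et al.\ \cite{Kern} gave runtime $O^*(3^n)$, and $O^*(2^n)$ for paths. In October 2026 two preprints gave $2^{o(n)}$ algorithms for 3-SAT \cite{Ant,OAI}, see also \cite{Gaspers}. Building on these, Hajiaghayi and Mittal \cite{HM} obtained subexponential algorithms for disjoint paths and disjoint Steiner trees with a fixed number of terminal sets.

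Our main result places no restriction on $k$ or on the graph.

\begin{theorem}\label{th:main}
{\sc Disjoint Connected Subgraphs} can be solved deterministically in time $2^{O(\sqrt{tn}\log^2 n)}$.
\end{theorem}

For example, {\sc Disjoint Paths} with $n^{0.9}$ pairs takes time $2^{O(n^{0.95}\log^2 n)}$. The runtime is $2^{o(n)}$ as long as $t=o(n/\log^4 n)$. The standard reduction from 3-SAT to {\sc Disjoint Paths} has linear size \cite{Karp}, and instances can be padded with isolated vertices. So runtime $2^{n^{1-\delta}}$ for some $t=n^{1-o(1)}$ would solve 3-SAT with $m$ clauses in time $2^{m^{1-\delta+o(1)}}$. Unless that is possible, $t\le n^{1-\Omega(1)}$ is exactly the range in which such runtimes exist. The proof of Theorem~\ref{th:main} is combinatorial and does not use the new SAT algorithms.

Our second result does use them. It places no restriction on $t$.

\begin{theorem}\label{th:sets}
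For $k=n^{o(1)}$, {\sc Disjoint Connected Subgraphs} can be solved in time $2^{o(n)}$ by a randomized algorithm with one-sided error.
\end{theorem}

The idea behind Theorem~\ref{th:main} is to replace the clique of Robertson and Seymour, which has $\Theta(t^2)$ edges, by an expander with $O(t\log t)$ edges. Excluding so sparse a minor forces much smaller separators. The difficulty is that the paths leading from the terminals into the expander may destroy the parts of it that they need. We get around this by extending a path only while it has few exits.

Section 2 contains the definitions. In Section 3 we connect terminals through an expander minor. In Section 4 we use this to reduce any instance to one of small treewidth. Section 5 proves the two theorems, and we close with some open questions.

\section{Definitions}

Graphs are simple and undirected, and logarithms are binary. A vertex set is \emph{connected} if it induces a connected graph. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{order} is $|A\cap B|$. A set $Z$ is \emph{knitted} in a graph if, for every partition of $Z$, there are disjoint connected sets, one containing each part. A non-terminal vertex is \emph{irrelevant} if deleting it does not change the answer.

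A \emph{model} of a graph $H$ in $G$ is a family of disjoint non-empty connected sets $M_x\subseteq V$, for $x\in V(H)$, such that $G$ has an edge between $M_x$ and $M_y$ whenever $xy\in E(H)$. The sets $M_x$ are the \emph{branch sets}. We call the vertices of $H$ \emph{nodes}.

Let $e(X,Y)$ be the number of edges between $X$ and $Y$. A graph $J$ is a \emph{$\gamma$-expander} if $e(X,V(J)\sm X)\ge\gamma|X|$ for every set $X$ of at most half its nodes. There is a constant $d$ such that, for every $m$, a $1$-expander with $\Theta(m)$ nodes and maximum degree at most $d$ can be constructed in polynomial time \cite{HLW}. We fix this $d$.

In a $\gamma$-expander of maximum degree at most $d$, a ball holding at most half the nodes grows by a factor $1+\gamma/d$ when its radius grows by one. So there is a constant $c$ with the following property, where $r=\lceil c\log w\rceil$. In a $\frac14$-expander with at most $w$ nodes and maximum degree at most $d$, any two nodes are joined by a path on at most $r-2$ nodes.

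For $t\ge2$ let $H_t$ be a $1$-expander as above, whose number of nodes $w=O(t\log t)$ is large enough that
\begin{equation}\label{eq:par}
w\ge100\beta,\qquad\text{where } K=18d^2r \text{ and } \beta=t(2K+d).
\end{equation}
Given a model of $H_t$ in $G$, a vertex set of $G$ is \emph{small} if it meets at most $w/3$ branch sets.

\section{Connecting terminals through an expander}

The following theorem is a sparse version of the clique lemma of Robertson and Seymour \cite{RS}.

\begin{theorem}\label{th:knit}
Fix a model of $H=H_t$ in $G$. Let $(A_0,B_0)$ be a separation of order $p\le t$ with $A_0$ small. Suppose that every separation $(A',B')$ with $A_0\subseteq A'$ and $A'$ small has order at least $p$. Then $A_0\cap B_0$ is knitted in $G[B_0]$.
\end{theorem}

We first grow the vertices of $A_0\cap B_0$ into disjoint connected sets, each with many exits into an undamaged part of the expander. We then join the exits. The damage is bounded by a variant of the standard pruning argument for expanders, see e.g.\ \cite{SW}.

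\begin{lemma}\label{le:prune}
Let $J$ be a $\gamma$-expander on $m$ nodes with $\gamma\le1$, and let $b\le\gamma m/100$. Starting from $U=V(J)$, remove nodes from $U$ in steps of two kinds:
\begin{itemize}
\item \emph{mark} and remove at most $m/3$ nodes;
\item \emph{prune} a non-empty $X\subseteq U$ with $|X|\le|U|/2$ and $e(X,U\sm X)<\gamma|X|/2$.
\end{itemize}
Suppose that after every step at most $b$ edges join marked nodes to $U$. Then at most $4b/\gamma$ nodes are removed in total.
\end{lemma}

\begin{proof}
Let $F=V(J)\sm U$, and use induction on the number of steps. Before a step $|F|\le m/25$. After it we therefore have $|U|\ge0.48m$, and so $\min(|F|,|U|)\ge\frac34|F|$. Each pruned set $X$ has at most $\gamma|X|/2$ edges to the current $U$. Hence
\[
\tfrac34\gamma|F|\le e(F,U)\le b+\tfrac12\gamma|F|,
\]
which gives $|F|\le4b/\gamma$.\qed
\end{proof}

Marking a single set $Y$ and then pruning for as long as possible gives the following.

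\begin{lemma}\label{le:robust}
Let $J$ be a $\gamma$-expander on $m$ nodes with $\gamma\le1$ and maximum degree at most $d$. If $Y\subseteq V(J)$ and $d|Y|\le\gamma m/100$, then $J-Y$ has an induced $\frac\gamma2$-expander containing all but at most $4d|Y|/\gamma$ nodes of $J$.
\end{lemma}

We now describe the growth process under the assumptions of Theorem~\ref{th:knit}. It is used only in the proof and need not be efficient. Let $A_0\cap B_0=\{z_1,\dots,z_p\}$. The process maintains
\begin{itemize}
\item a vertex set $A\supseteq A_0$,
\item disjoint connected sets $P_1,\dots,P_p\subseteq A\cap B_0$ with $z_i\in P_i$, called \emph{blobs},
\item a set $U$ of nodes of $H$.
\end{itemize}
Initially $A=A_0$, $P_i=\{z_i\}$ and $U=V(H)$. At the start, and whenever $A$ grows, we at once mark and remove every node of $U$ whose branch set meets $A$.

The \emph{cost} of a set $A'\supseteq A$ is the number of blobs with a neighbor outside $A'$, plus the number of vertices of $A'\sm A$ with a neighbor outside $A'$.

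For each ordered pair $(x,y)$ of adjacent nodes, fix an ordering of $M_x$ in which the first vertex has a neighbor in $M_y$ and every initial segment is connected. If $x$ is marked and $y\in U$, the \emph{contact} of the edge $xy$ is the first vertex of this ordering that lies in $A$. The contact has a neighbor outside $A$, either earlier in the ordering or in $M_y$. A blob \emph{owns} the edges whose contacts it contains. A single vertex is the contact of at most $d$ edges.

The process repeatedly applies the first applicable rule.
\begin{description}
\item[R1.] If a non-empty $X\subseteq U$ has $|X|\le|U|/2$ and $e(X,U\sm X)<|X|/2$, prune it.
\item[R2.] If a small set $A'\supsetneq A$ has cost $p$, replace $A$ by $A'$ and extend the blobs as in the proof below.
\item[R3.] If a blob owns fewer than $2K$ edges, take a neighbor $v\notin A$ of the blob, and add $v$ to the blob and to $A$.
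\end{description}
Moving to a tight separation when there is one, and contracting an edge otherwise, is the induction used in \cite{RS}, and for grids in \cite{MSW}. The ownership condition in R3 is what lets a sparse $H$ survive it.

\begin{lemma}\label{le:grow}
The rules can be carried out so that the following always hold.
\begin{enumerate}
\item $A$ is small, and every vertex of $A$ with a neighbor outside $A$ lies in a blob.
\item Every small set $A'\supseteq A$ has cost at least $p$.
\item Every blob owns at most $2K+d$ edges.
\end{enumerate}
The process stops. When it does, $H[U]$ is a $\frac12$-expander on at least $24w/25$ nodes, and every blob owns at least $2K$ edges.
\end{lemma}

\begin{proof}
At the start, 1 and 3 are clear. The cost of $A'$ is then the number of its vertices with a neighbor outside $A'$. This is the order of a separation $(A',B')$, so 2 holds by assumption.

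As long as 1 and 3 hold, every edge from a marked node to $U$ is owned by a blob, so there are at most $\beta$ such edges. Each marking step removes at most $w/3$ nodes, since $A$ is small. By Lemma~\ref{le:prune} and (\ref{eq:par}),
\begin{equation}\label{eq:damage}
|V(H)\sm U|\le4\beta\le w/25 .
\end{equation}

We also use the following observation. If after a step the contact of an edge is a vertex that was already in $A$, then the edge had the same contact before the step. So a blob gains edges only through its new vertices. In particular R1 preserves all three statements.

\emph{Rule R2.} Let $S$ be the set of vertices of $A'\sm A$ with a neighbor outside $A'$. Let $I$ be the set of blobs with no neighbor outside $A'$. As the cost is $p$, we have $|S|=|I|$. Take the subgraph induced by $A'\sm A$ and the blobs in $I$, and contract each of these blobs to a vertex. We claim that this graph has $|I|$ disjoint paths from $I$ to $S$.

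If not, Menger's theorem gives a set $C$ of fewer than $|I|$ vertices that meets all such paths. Let $R$ be the set of vertices of $A'\sm A$ reachable from $I\sm C$ without meeting $C$, and put $A''=A\cup R\cup(C\sm I)$. Then $R\cap S=\emptyset$. Hence all neighbors in $G$ of $R$, and of the blobs in $I\sm C$, lie in $A'$, and therefore in $A''$. The set $A''\subseteq A'$ is small and has cost at most $(p-|I|)+|C|<p$, contradicting 2.

Each of the $|I|$ paths contains exactly one blob of $I$ and exactly one vertex of $S$. Add each path to its blob and replace $A$ by $A'$. Then 1 holds. The cost of any superset of $A'$ is unchanged, because each vertex of $S$ is now counted through its blob, and before the step that blob was not counted. So 2 holds. A blob in $I$ now has just one vertex with a neighbor outside $A$, so it owns at most $d$ edges. The other blobs gain no edges. So 3 holds.

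\emph{Rule R3.} By 2 with $A'=A$, every blob has a neighbor outside $A$, so $v$ exists. By (\ref{eq:damage}), the set $A\cup\{v\}$ meets at most $w/25+1\le w/3$ branch sets, so 1 holds. As R2 did not apply, every small superset of $A\cup\{v\}$ had cost at least $p+1$. The step lowers its cost by at most one, so 2 holds. The chosen blob owned fewer than $2K$ edges and gains at most $d$, and no other blob gains any. So 3 holds.

Every step enlarges $A$ or shrinks $U$, so the process stops. The final claims follow from (\ref{eq:damage}) and the fact that R1 and R3 no longer apply.\qed
\end{proof}

To join the exits we use a theorem of Haxell \cite{Haxell}, a familiar tool for routing in expanders.

\begin{lemma}[\cite{Haxell}]\label{le:haxell}
Let $\mathcal R_1,\dots,\mathcal R_q$ be families of sets of size at most $r$. Suppose that for every non-empty $I\subseteq\{1,\dots,q\}$ and every set $Y$ with $|Y|\le(2r-1)(|I|-1)$, some member of $\bigcup_{j\in I}\mathcal R_j$ is disjoint from $Y$. Then one can choose pairwise disjoint sets, one from each family.
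\end{lemma}

\begin{proof}[of Theorem~\ref{th:knit}]
Run the process to the end, and fix a partition of $\{z_1,\dots,z_p\}$. List the blobs of each part in some order, and call two consecutive blobs a \emph{request}. There are fewer than $t$ requests, and each blob is in at most two. So we can give each request $K$ edges owned by each of its two blobs, with no edge given twice.

A \emph{route} for a request is a node set $\{x,x'\}\cup V(Q)$ of the following form. The edges $xy$ and $x'y'$ were given to the request, one from each of its blobs, and $y,y'\in U$. The path $Q$ joins $y$ to $y'$ in $H[U]$ and has at most $r-2$ nodes.

We check the condition of Lemma~\ref{le:haxell}. Let $I$ be a non-empty set of requests, and let $Y$ be a set of fewer than $2r|I|$ nodes. By (\ref{eq:par}) we have $d|Y|\le w/1800\le|U|/200$. Lemma~\ref{le:robust} gives a set $U'\subseteq U\sm Y$ such that $H[U']$ is a $\frac14$-expander and $|U\sm U'|\le8d|Y|$. Call an edge \emph{bad} if it has an end in $Y\cup(U\sm U')$. There are at most $9d^2|Y|<K|I|$ bad edges. So some request in $I$ was given fewer than $K$ bad edges, and it has an edge that is not bad at each of its blobs. Joining the ends of these two edges within $H[U']$ gives a route that avoids $Y$.

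Hence the requests have pairwise disjoint routes. For a route as above, let $W$ consist of the branch sets of the nodes of $Q$, together with the vertices that precede the contacts in the orderings for $(x,y)$ and $(x',y')$. Then $W$ is connected and has a neighbor in both blobs of the request. It avoids $A$, so it lies in $B_0$. It also lies within the branch sets of its route, so the sets $W$ of different requests are disjoint. For each part of the partition, take its blobs together with the sets $W$ of its requests.\qed
\end{proof}

\section{Reducing the treewidth}

We alternate between two procedures. One finds either a model of $H_{t+1}$ or a narrow tree decomposition. The other turns a model into an irrelevant vertex. We begin with the latter, which follows the argument of \cite{RS} with Theorem~\ref{th:knit} in place of the clique lemma.

\begin{lemma}\label{le:irr}
Given an instance with $t$ terminals and a model of $H_{t+1}$ in $G$, an irrelevant vertex can be found in time $n^{O(t)}$.
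\end{lemma}

\begin{proof}
Let $S\subseteq V$ with $|S|\le t$. Apply Lemma~\ref{le:robust} to $H_{t+1}$ and the nodes whose branch sets meet $S$. An expander is connected, so one component of $G-S$ contains all but at most $4dt$ of the branch sets. Call this component $C(S)$.

Among all sets $S$ with $|S|\le t$ and $T\cap C(S)=\emptyset$, choose one that minimizes $|S|$, and subject to this minimizes $|C(S)|$. The set $T$ is a candidate, and exhaustive search takes time $n^{O(t)}$. Put $C=C(S)$ and let $v$ be any vertex of $C$.

The pair $A_0=(V\sm C)\cup\{v\}$, $B_0=C\cup S$ is a separation with $A_0\cap B_0=S\cup\{v\}$. The set $A_0$ meets at most $4dt+1$ branch sets, so it is small. Suppose that $(A',B')$ is a separation of order at most $|S|$, with $A_0\subseteq A'$ and $A'$ small. Put $S'=A'\cap B'$. The component $C(S')$ is not small, so it lies in $B'\sm A'\subseteq C\sm\{v\}$. This contradicts the choice of $S$. By Theorem~\ref{th:knit}, the set $S\cup\{v\}$ is knitted in $G[C\cup S]$.

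Now let $A_1,\dots,A_k$ be a solution in $G$. Partition $S\cup\{v\}$ into the non-empty sets $S\cap A_i$ and singletons for the remaining vertices, among them $v$. Realize this partition in $G[C\cup S]$, and let $W_i$ be the connected set containing $S\cap A_i$.

If $S\cap A_i=\emptyset$, then $A_i$ avoids $C$, since it is connected and contains a terminal. We leave it unchanged. Otherwise every component of $G[A_i\sm C]$ meets $S$, and we replace $A_i$ by the connected set $(A_i\sm C)\cup W_i$. The resulting sets are disjoint, contain their terminals, and avoid $v$. Conversely, a solution in $G-v$ is a solution in $G$.\qed
\end{proof}

The next lemma is the method of Plotkin, Rao and Smith \cite{PRS}, run with a graph of bounded degree in place of a clique. See \cite{KR} for a related embedding of sparse minors in expanders. We include the proof for completeness.

\begin{lemma}\label{le:sep}
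Let $H$ have $w$ nodes and maximum degree at most $d$. In polynomial time one can find a model of $H$ in $G$, or a tree decomposition of $G$ of width $O(\sqrt{wn\log n})$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. We may also assume $w\log n\le n$, since otherwise one bag suffices. Put $\ell=\lceil\sqrt{n/(w\log n)}\rceil$.

Call a layer of a breadth-first search \emph{thin} if there are at least $\ell$ times as many vertices before it as in it, and likewise after it. If a layer other than the first and the last is not thin, then adding it to the vertices before it, or to those after it, multiplies their number by more than $1+1/\ell$. Each of these two things happens at most $\ell\log n$ times. So a search with no thin layer has depth at most $2\ell\log n+1$.

We call the following procedure with $R=V$, $X=\emptyset$ and the empty model.

\begin{tabbing}
xxx\=xxx\=xxx\=\kill
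{\bf Procedure Split$(R,X,\mathcal M)$}\\
{\bf Parameter $R$}: a connected set still to be decomposed\\
{\bf Parameter $X$}: the union of the thin layers removed so far\\
{\bf Parameter $\mathcal M$}: a model of an induced subgraph of $H$, disjoint from $R$\\
{\bf begin}\\
\>drop from $\mathcal M$ every branch set with no neighbor in $R$\\
\>{\bf if} $\mathcal M$ is a model of $H$ {\bf then} output it and halt\\
\>run a breadth-first search in $G[R]$ from any root\\
\>{\bf if} there is a thin layer $L$ {\bf then} add $L$ to $X$\\
\>{\bf else}\\
\>\>choose a node $x$ that has no branch set\\
\>\>let $L$ consist of the root and, for each $M_y\in\mathcal M$ with $xy\in E(H)$,\\
\>\>\>a shortest path in $G[R]$ from the root to a neighbor of $M_y$\\
\>\>add $M_x=L$ to $\mathcal M$\\
\>create a bag holding $X$ and the branch sets of $\mathcal M$\\
\>{\bf for} every component $R'$ of $G[R\sm L]$ call {\bf Split}$(R',X,\mathcal M)$\\
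{\bf end}
\end{tabbing}

The sets $L$ of the different calls are disjoint and non-empty, so there are at most $n$ calls. In each call, all neighbors of $R$ outside $R$ lie in $X$ or in a branch set. A vertex enters the bags in exactly one call, and once dropped it does not return. So if no model is output, the bags form a tree decomposition on the recursion tree.

When $L$ is thin, each $R'$ lies on one side of it, so $|R|-|R'|\ge\ell|L|$. By induction $|X|\le(n-|R|)/\ell$ at the start of every call, and $|X|\le n/\ell$ throughout. Each branch set has $O(\ell\log n)$ vertices. Hence every bag has size $O(n/\ell+w\ell\log n)=O(\sqrt{wn\log n})$.\qed
\end{proof}

Apply Lemma~\ref{le:sep} with $H=H_{t+1}$, which has $w=O(t\log n)$ nodes. As long as it returns a model, delete the vertex given by Lemma~\ref{le:irr} and repeat. This proves the following.

\begin{theorem}\label{th:tw}
Given an instance with $t$ terminals, in time $n^{O(t)}$ one can delete non-terminal vertices without changing the answer, and compute a tree decomposition of width $O(\sqrt{tn}\log n)$ of the remaining graph.
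\end{theorem}

\section{The Disjoint Connected Subgraphs problem}

\begin{proof}[of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:tw} and add $T$ to every bag. As $t\le\sqrt{tn}$, the width is still $s=O(\sqrt{tn}\log n)$.

The answer is yes exactly when some spanning subgraph has each $Z_i$ inside one component, and different sets $Z_i$ in different components. We use the usual dynamic programming. For each bag, working upwards, we list the partitions of the bag that are induced by the components of some subset of the edges seen so far. A bag has $s^{O(s)}$ partitions, and the answer can be read off at the root. The total runtime is $n^{O(t)}+s^{O(s)}n^{O(1)}=2^{O(\sqrt{tn}\log^2n)}$.\qed
\end{proof}

\begin{corollary}
{\sc Disjoint Paths} with $k$ pairs can be solved in time $2^{O(\sqrt{kn}\log^2n)}$. If a graph $F$ has $h\le n$ vertices and edges in total, one can decide in time $2^{O(\sqrt{hn}\log^2n)}$ whether $F$ is a topological minor of $G$, and whether it is a minor of $G$.
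\end{corollary}

\begin{proof}
The first claim is the case $t=2k$. For a topological minor, guess the branch vertices, and the first and last inner vertex of each path that has inner vertices. Then delete the branch vertices. For a minor, guess one vertex of each branch set and one edge of $G$ for each edge of $F$. In both cases we get $n^{O(h)}$ instances with at most $2h$ terminals each.\qed
\end{proof}

We turn to Theorem~\ref{th:sets}. We follow the scheme that Chen, Mao and Zhang \cite{CMZ} use for {\sc Set Cover}, see also \cite{KKN}: first sparsify, then count. What has to be added is connectivity, which we express by a determinant as in \cite{BCKN}. We need two results from \cite{CMZ}. The second is their formulation of the interpolation method of \cite{OAI}. A \emph{clique} of a $j$-uniform hypergraph is a set of at least $j$ vertices all of whose $j$-subsets are edges.

\begin{lemma}[{\cite[Lemma 3.4]{CMZ}}]\label{le:lists}
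Let a $j$-uniform hypergraph have $m$ vertices and $e$ edges, where $0<e\le\binom Bj$. In time $e\cdot m^{O(1)}$ one can compute at most $e$ vertex sets of size at most $B$ such that every clique is contained in one of them.
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.2 and Corollary 2.4]{CMZ}}]\label{le:sum}
Let $\Phi$ be a product of $N^{O(1)}$ polynomials in $N$ variables over a commutative $\mathbb Q$-algebra. Suppose that each factor depends on $N^{o(1)}$ variables, and that each variable occurs in at least one and at most $N^{o(1)}$ factors. Suppose also that the product, computed in the algebra, has degree $O(N)$ when every factor is given its own copies of its variables. Then $\sum_{\xi\in\{0,1\}^N}\Phi(\xi)$ can be computed with $2^{o(N)}$ algebra operations and evaluations of the factors on truncated power series. The rational constants used have a common denominator and polynomial bit length.
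\end{lemma}

\begin{proof}[of Theorem~\ref{th:sets}]
Assume that $n$ is large. Put $\lambda=\lceil\sqrt{\log(2k)\log n}\rceil$ and $g=(\log n)/\lambda$. Then $\log(2k)=o(\lambda)$, $g\to\infty$ and $\lambda\log g=o(\log n)$. Choose a \emph{root} in each $Z_i$, and let $V'$ be the set of all vertices other than the roots. Give color $i$ to the vertices of $Z_i$.

\emph{Pieces.} A rooted tree with $m$ edges splits into at most $m/\lambda+1$ edge-disjoint subtrees with at most $2\lambda$ edges each. To see this, take a lowest vertex with at least $\lambda$ edges below it, cut off branches at this vertex with between $\lambda$ and $2\lambda$ edges in total, and repeat. Apply this to spanning trees of a solution. Call the roots and the top vertices of the subtrees \emph{portals}. At most $n/\lambda$ portals are not roots. So we can try all choices of the set $P$ of portals and of their colors, in $(e\lambda k)^{O(n/\lambda)}=2^{o(n)}$ ways.

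Fix one choice. A \emph{piece} is a pair $(p,X)$ with $p\in P$ and $X\subseteq V'\sm\{p\}$, such that $1\le|X|\le2\lambda$, the set $X\cup\{p\}$ is connected, and all portals and terminals in $X$ have the color of $p$. Its \emph{links} are the pairs $pq$ with $q\in X\cap P$. For each $v\notin P\cup T$ we add a dummy piece with $X=\{v\}$ and no links. There are $n^{O(\lambda)}=2^{o(n)}$ pieces.

A family of pieces is \emph{valid} if its sets $X$ partition $V'$, and its links form a spanning tree of $P$ after all roots are identified. A solution gives a valid family for the right choice of portals and colors. Conversely, take a valid family and color the set $X$ of each non-dummy piece like its $p$. Links join portals of equal color, so every portal is joined by links to the root of its color. Hence the color classes form a solution.

Take a variable $x_v$ for each $v\in V'$ and a variable $y_p$ for each portal that is not a root. Put $y_p=0$ for roots. The number $N$ of variables lies between $n/2$ and $2n$. To a piece $f=(p,X)$ assign
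\[
a_f=\prod_{v\in X}x_v\prod_{q\in X\cap P}(y_p+y_q),
\]
and to a dummy piece assign $x_v$. Each $a_f$ is homogeneous, of degree between $1$ and $4\lambda$. For a family $\mathcal S$ put $a_{\mathcal S}=\prod_{f\in\mathcal S}a_f$. Let $\mu$ be the product of all $N$ variables. The coefficient of $\mu$ in $a_{\mathcal S}$ is zero unless the sets $X$ partition $V'$. If they do, it equals modulo 2 the determinant of the incidence matrix between links and non-root portals. So the coefficient is odd exactly when $\mathcal S$ is valid.

\emph{Sparsification.} In this step we compute modulo 2 and modulo the squares of the variables, so that $a_f^2=0$. Number the pieces, and order families by $\sum2^i$, summed over the numbers $i$ of their pieces. Call $\mathcal S$ \emph{standard} if $a_{\mathcal S}$ is not in the linear span of the products $a_{\mathcal R}$ of the earlier families $\mathcal R$.

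The first valid family $\mathcal S^*$ is standard, since $\mu$ occurs in no earlier product. Subfamilies of a standard family are standard. Indeed, suppose $\mathcal S'\subseteq\mathcal S$ and $a_{\mathcal S'}=\sum a_{\mathcal R}$, with every $\mathcal R$ earlier than $\mathcal S'$. Multiply by $a_{\mathcal S\sm\mathcal S'}$. The terms in which $\mathcal R$ meets $\mathcal S\sm\mathcal S'$ vanish, and the others are products of families earlier than $\mathcal S$.

The products of standard families are linearly independent. So the number of standard families of degree at most $n/g$ is bounded by the number of multilinear monomials of degree at most $n/g$, and hence by $D=(2eg)^{n/g}=2^{o(n)}$. We can list these families in time $2^{o(n)}$, by increasing degree. For each degree, the candidates are the standard families of lower degree extended by one piece. We scan the candidates in order and keep those whose product is independent of the products already kept. This is correct because the products of the earlier standard families span the products of all earlier families.

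Let $j=\lfloor n/(4\lambda g)\rfloor$. The standard families of $j$ pieces have degree at most $n/g$, so they form a hypergraph with at most $D$ edges. As $|\mathcal S^*|\ge|V'|/(2\lambda)\ge j$, the family $\mathcal S^*$ is a clique of this hypergraph. If the hypergraph has no edges, there is thus no valid family. Otherwise apply Lemma~\ref{le:lists} with
\[
B=j\lceil D^{1/j}\rceil\le n\cdot g^{O(\lambda)}=n^{1+o(1)} .
\]
We get $2^{o(n)}$ lists of at most $B$ pieces. If a valid family exists, one of the lists contains $\mathcal S^*$.

\emph{Counting.} Fix a list $\mathcal L$, and give each piece $f\in\mathcal L$ an independent uniformly random weight $\omega_f\in\{1,\dots,2B\}$. Over $\mathbb Q[u,z]/(z^{N+1})$, write $\xi_1,\dots,\xi_N$ for the variables and put
\[
\Phi=\prod_{i=1}^N(2\xi_i-1)\prod_{f\in\mathcal L}\bigl(1+u^{\omega_f}z^{\deg a_f}a_f\bigr).
\]
When we sum over $\xi\in\{0,1\}^N$, the first product cancels every monomial of the second that misses a variable. The only monomial of degree $N$ that misses no variable is $\mu$. So the coefficient of $z^N$ in $\sum_\xi\Phi(\xi)$ is an integer polynomial in $u$, congruent modulo 2 to $\sum u^{\omega(\mathcal S)}$, summed over the valid families $\mathcal S\subseteq\mathcal L$. If there is no such family, it is zero modulo 2. If there is one, it is non-zero modulo 2 with probability at least $1/2$, by the isolation lemma \cite{MVV}.

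It remains to compute the sum. Each factor depends on at most $4\lambda+1$ variables. So at most $N/\log n$ variables occur in the factors of more than $(4\lambda+1)B(\log n)/N=n^{o(1)}$ pieces. We try all values of these variables, and apply Lemma~\ref{le:sum} to the others. Its degree condition holds because $z^{N+1}=0$ limits the second product to degree $N$. All degrees in $u$ and all bit lengths are polynomial. Hence each list takes time $2^{o(n)}$, and so does the whole algorithm.\qed
\end{proof}

\section*{Conclusion}

Theorems~\ref{th:main} and~\ref{th:sets} give subexponential algorithms for {\sc Disjoint Connected Subgraphs} when $t=o(n/\log^4n)$ and when $k=n^{o(1)}$. They do not cover instances that have both a nearly linear number of terminals and polynomially many sets. Can these be solved in time $2^{o(n)}$? The case that we find hardest is {\sc Disjoint Paths} in dense graphs with $\Theta(n/\log n)$ pairs. It resembles {\sc Set Cover} with sets of logarithmic size, which is left open in \cite{CMZ}.

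We also do not know whether $\sqrt{tn}$ is the right exponent when $t$ is much smaller than $n$. A graph in which $t$ vertices are knitted has $\Omega(t\log t)$ edges, since different partitions need different edge sets. This suggests that a better exponent will not come from a smaller minor. Is runtime $2^{t\log^{O(1)}n}$ possible?

\begin{thebibliography}{99}

\bibitem{AFLST} A. Agrawal, F.V. Fomin, D. Lokshtanov, S. Saurabh, and P. Tale. Path contraction faster than $2^n$. \emph{SIAM J. Discrete Math.}, 34, 2020. Also arXiv:2505.13996.

\bibitem{AST} N. Alon, P. Seymour, and R. Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3, 1990.

\bibitem{Ant} Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon preprint 2610.00577, 2026.

\bibitem{BCKN} H.L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.}, 243, 2015.

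\bibitem{CGKTW} D. Cavallaro, M. Gorsky, S. Kreutzer, D.M. Thilikos, and S. Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. Preprint, 2026.

\bibitem{CMZ} L. Chen, Y. Mao, and G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

\bibitem{CPPW} M. Cygan, M. Pilipczuk, M. Pilipczuk, and J.O. Wojtaszczyk. Solving the 2-disjoint connected subgraphs problem faster than $2^n$. In \emph{LATIN}, 2012.

\bibitem{Gaspers} S. Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

\bibitem{HM} M. Hajiaghayi and D. Mittal. Weighted Steiner tree in subexponential time. arXiv:2612.02338, 2026.

\bibitem{Haxell} P.E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.}, 11, 1995.

\bibitem{HLW} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43, 2006.

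\bibitem{Karp} R.M. Karp. On the computational complexity of combinatorial problems. \emph{Networks}, 5, 1975.

\bibitem{Kern} W. Kern, B. Martin, D. Paulusma, S. Smith, and E.J. van Leeuwen. Disjoint paths and connected subgraphs for $H$-free graphs. \emph{Theor. Comput. Sci.}, 898, 2022.

\bibitem{KR} J. Kleinberg and R. Rubinfeld. Short paths in expander graphs. In \emph{FOCS}, 1996.

\bibitem{KKN} T. Koana, S. Kumabe, and J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{MSW} D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B}, 122, 2017.

\bibitem{MVV} K. Mulmuley, U.V. Vazirani, and V.V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7, 1987.

\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{PRS} S. Plotkin, S. Rao, and W.D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{SODA}, 1994.

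\bibitem{RS} N. Robertson and P.D. Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63, 1995.

\bibitem{SW} T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. In \emph{SODA}, 2019.

\bibitem{TV} J.A. Telle and Y. Villanger. Connecting terminals and 2-disjoint connected subgraphs. arXiv:1301.2506, 2013.

\end{thebibliography}
\end{document}
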